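\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.75in]{geometry}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\begin{document}
\title{Ghosts from Ghosts at Every Level:\\ When the BRST Action is Gauge Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
PACS No.: 11.10.Ef\\
KEY WORDS: BRST, ghosts, gauge invariance

\begin{abstract}
McKeon observed that the action built from the BRST Hamiltonian can have a gauge invariance of its own. We give a necessary and sufficient condition for it to retain one gauge symmetry per multiplier, in any theory whose constraints close into a finite dimensional Lie superalgebra. For Bosonic constraints the condition always holds, and repeating the BRST procedure gives a gauge invariant action at every level. This includes Yang-Mills theory, which had been regarded as an exception. In Bosonic mechanics the invariance is present for arbitrary structure functions. The transformations generally contain higher derivatives. We find them explicitly for the first order Einstein-Hilbert action in $1+1$ dimensions, correcting the generator given previously. We also show that the invariance fails for the $O(\mathcal N)$ spinning particle with $\mathcal N\geq2$ and for the Bosonic string.
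\end{abstract}

\section{Introduction}

The Hamiltonian BRST method [1-3], reviewed in ref. [4], starts from an action
\[ S_C=\int d\tau\,\big(p\dot q-H_0-\lambda^aT_a\big) \tag{1}\]
with first class constraints $T_a$. The momenta $p_\lambda$ of the multipliers are primary constraints. One assigns ghosts $(c,P)$ to the $T_a$ and ghosts $(f,\pi)$ to the $p_\lambda$, and constructs a nilpotent charge $Q$. One then finds a Hamiltonian $H_Q$ that commutes with $Q$ and reduces to $H_0+\lambda^aT_a$ when the ghosts are removed. Before any gauge is fixed, the corresponding action is
\[ S_Q=\int d\tau\,\big(p\dot q+P\dot c+\pi\dot f-H_Q\big). \tag{2}\]

McKeon [5] pointed out that $S_Q$ can be gauge invariant, so that the procedure can be applied a second time. He found this for the spinning particle through two levels, and proposed a generator for the first order Einstein-Hilbert action in $1+1$ dimensions. He also stated that Yang-Mills theory has no such invariance, and suggested that the question has to be decided model by model. Here we decide it for whole classes of theories.

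By a gauge symmetry we mean an invariance that is linear in arbitrary compactly supported functions $\eta$ and finitely many of their derivatives. Its coefficients are smooth functions of the fields and finitely many of their derivatives. A \emph{classical solution} is a solution of $S_C$, or equivalently a solution of $S_Q$ with zero ghosts. We assume that there are classical solutions whose Fermionic fields vanish; the Bosonic multipliers can be chosen freely on them. We call an action \emph{fully gauge invariant} if it has a gauge symmetry with
\[ \delta\lambda^a=\Delta\,\frac{d^N\eta^a}{d\tau^N}+\text{terms with fewer derivatives of }\eta , \tag{3}\]
where the scalar $\Delta$ is non-zero at some point of such a solution. Near that point every variation of the multipliers is a gauge transformation, just as for $S_C$, where $N=\Delta=1$. Symmetries that vanish on shell, or are proportional to ghosts, do not qualify. We prove the following.

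\medskip\noindent
\textbf{(I)} Let the constraints close, as in eq. (5) below, into a finite dimensional Lie superalgebra $\g=\g_B\oplus\g_F$ on which $H_0$ acts by a derivation $V$. Let $\A$ be the span of all products $B_1\cdots B_k\,\ad_y$ with $k\geq0$ and $y\in\g$, where each $B_i$ is $V$ or belongs to $\ad\,\g_B$. Then $S_Q$ is fully gauge invariant if and only if
\[ \ad_x\,\ad_y\in\A\qquad\text{for all }x,y\in\g_F . \tag{4}\]
When $V=0$, one can have $\Delta=1$ if and only if $\ad\,\g$ is closed under matrix multiplication.

\medskip\noindent
\textbf{(II)} If $\g_F=0$, or if $V=0$ and $[\g,[\g,\g]]=0$, then all the actions $S_1=S_Q,S_2,S_3,\ldots$ obtained by repeating the BRST procedure are fully gauge invariant.

\medskip\noindent
\textbf{(III)} For finitely many Bosonic degrees of freedom with regular constraints, $S_Q$ is fully gauge invariant whatever the structure functions may be.

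\medskip
The closest general result is that of Lyakhovich and Sharapov [6], who constructed the higher derivative gauge transformations associated with the undetermined multipliers of a regular system of ordinary differential equations. The constraints of $S_Q$ are not regular, since some are bilinear in the ghosts, and we shall see that a gauge symmetry can then be lost. Our use of linear dependence in a chain of time derivatives follows ref. [6] and the controllability theory of linear systems [7]. The rank argument around eq. (24) is an algebraic form of the fact that generic controls are nonsingular [8,9]. Higher derivative symmetries of a similar kind arise when multipliers are partially fixed [10].

Results (I)-(III) are derived in sections two to five. Sections six to eight treat the two models of ref. [5], Yang-Mills theory and the string. Conventions are in the Appendix.

\section{The BRST Action for a Closed Algebra}

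Write $z=(q,p)$ and $T(x)=x^aT_a$. Suppose that the $T_a$ are linearly independent and that
\[ \{T(x),T(y)\}=-T([x,y]),\qquad \{T(x),H_0\}=T(Vx), \tag{5}\]
with constant structure constants and a constant matrix $V$. By the Jacobi identity $V$ is a derivation of $\g$. Field theories are included if eq. (5) holds for arbitrary functions $x,y$ of position, with the bracket and $V$ acting pointwise. Integration over space is then understood. The action $S_C$ is invariant under
\[ \delta z=\{z,T(\epsilon)\},\qquad \delta\lambda=D\epsilon,\qquad D\equiv\partial_\tau+V+\ad_\lambda . \tag{6}\]
The BRST charge is [4]
\[ Q=p_\lambda f+T(c)+\tfrac12P[c,c], \tag{7}\]
with the usual sign factors if there are Fermionic constraints. The BRST Hamiltonian is
\[ H_Q=H_0-PVc+\{Q,P\lambda\}=H_0-PVc+Pf+\Sigma(\lambda),\qquad \Sigma(x)=T(x)-P[x,c]. \tag{8}\]
Up to the normalization of the ghosts, eqs. (16) and (42) of ref. [5] are of this form. Thus
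\[ S_Q=S_C+\int d\tau\,\big[P(Dc-f)+\pi\dot f\,\big]. \tag{9}\]

Let $X(\tau)$ be a matrix acting on $\g$. We supplement eq. (6) by
\[ \delta c=-[\epsilon,c]+Xf,\qquad \delta P=P\,\ad_\epsilon,\qquad \delta f=0,\qquad \delta\pi=-PX , \tag{10}\]
so that the generator is $G=p_\lambda D\epsilon+\Sigma(\epsilon)+PXf$. Put $DX=\dot X+(V+\ad_\lambda)X$. Since $D$ is a derivation of the bracket, $\delta(Dc)=-[\epsilon,Dc]+(DX)f+X\dot f$, and hence
\[ \delta S_Q=\int d\tau\,P\,(DX-\ad_\epsilon)f . \tag{11}\]
We therefore obtain an exact gauge symmetry from every solution of
\[ DX=\ad_\epsilon \tag{12}\]
in which $\epsilon$ and $X$ are local expressions linear in $\eta$. They are allowed to depend on $\lambda$.

Eq. (12) also governs every other gauge symmetry, however it depends on the fields. Take any gauge symmetry of $S_Q$, and let $\kappa$ be the value of $\delta\lambda$ on a classical solution. Consider the part of $\delta S_Q=0$ that is quadratic in the ghosts. The ghost dependent parts of $\delta z$ and $\delta\lambda$ enter it multiplied by the field equations of $S_C$. The variations of the ghosts enter multiplied by the linear equations
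\[ Dc=f,\qquad \dot f=0,\qquad \dot P=P(V+\ad_\lambda),\qquad \dot\pi=-P . \tag{13}\]
The only other term comes from $\kappa$, so for every solution of eq. (13)
\[ \int d\tau\,P[\kappa,c]=0 . \tag{14}\]
Define $\epsilon$ and $X$ as the solutions of $D\epsilon=\kappa$ and of eq. (12) that vanish at early times. Eq. (13) gives
\[ \frac{d}{d\tau}\,P\big([\epsilon,c]-Xf\big)=P[\kappa,c]. \tag{15}\]
The values of $P$, $c$ and $f$ at any one time are arbitrary. Eqs. (14, 15) therefore imply
\[ \ad_\epsilon=0,\qquad X=0\qquad\text{at late times.} \tag{16}\]

\section{The Condition for Gauge Invariance}

We begin with the necessity of eq. (4). Let $\s$ be either $\g_B$ or $\{0\}$. Define $\A_\s$ in the same way as $\A$, with each $B_i$ equal to $V$ or in $\ad\,\s$. Any such $B$ is an even derivation, so
\[ B\,\ad_x-\ad_x\,B=\ad_{Bx}. \tag{17}\]
It follows that $\A_\s$ is preserved by both left and right multiplication by $B$. Using eq. (17) again, the same is true of
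\[ \M_\s=\{X:\ \ad_x\,X\in\A_\s\ \text{ for all }x\in\g\}. \tag{18}\]
We claim that on any classical solution with $\lambda\in\s$, every gauge symmetry satisfies
\[ \ad_\kappa\in\M_\s . \tag{19}\]

To show this, replace $\lambda$ by $\lambda+\theta\,m(\tau)\,x$. Here $x\in\g$ has definite parity, $m$ is an arbitrary function, and $\theta$ is a new constant with the parity of $x$ and $\theta^2=0$. A transformation of the form of eq. (6) supplies a classical solution with this multiplier. Let $\epsilon_1$ and $X_1$ be the resulting changes in $\epsilon$ and $X$. Eq. (12) gives
\[ DX_1+\theta\,m\,\ad_x\,X=\ad_{\epsilon_1}, \tag{20}\]
where $D$ and $X$ are unperturbed. By eq. (16), $X_1$ vanishes at both early and late times.

Now take eq. (20) modulo $\A_\s$, which removes its right side. As $D$ preserves $\A_\s$, it acts on the quotient; let $U(\tau)$ be its evolution operator there. Multiplying by $U^{-1}$ and integrating, we find that $\int d\tau\,m\,U^{-1}(\ad_xX)$ vanishes in the quotient for every $m$. Hence $X\in\M_\s$ at all times. The invariance of $\M_\s$ then puts $\ad_\epsilon=DX$ in $\M_\s$, and likewise $\ad_\kappa=\partial_\tau\ad_\epsilon+[V+\ad_\lambda,\ad_\epsilon]$. This proves eq. (19).

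If $S_Q$ is fully gauge invariant, $\kappa$ can be given any direction in $\g$ at a point where $\Delta\neq0$, on a solution with $\lambda\in\g_B$. Eq. (19) with $\s=\g_B$ then yields eq. (4).

For sufficiency we need a way of solving equations such as eq. (12). Let $D$ act on functions with values in a finite dimensional space $W$, and let $v_a\in W$ be constant vectors, one for each multiplier. Suppose that
\[ \sum_{j=0}^N r_{ja}^{\,b}\,D^jv_b=0,\qquad r_{Na}^{\,b}=\Delta\,\delta_a^b , \tag{21}\]
with coefficients polynomial in $\lambda$ and its time derivatives. Put $w_j^b=\eta^ar_{ja}^{\,b}$ and
\[ \xi=(-1)^{N+1}\sum_{j=1}^N\sum_{i=0}^{j-1}(-1)^i\,(\partial_\tau^iw_j^b)\,D^{j-1-i}v_b . \tag{22}\]
When $D$ is applied, the sum over $i$ telescopes to $w_j^bD^jv_b-(-1)^j(\partial_\tau^jw_j^b)v_b$. With eq. (21) this gives
\[ D\xi=k^bv_b,\qquad k^b=\sum_{j=0}^N(-1)^{N+j}\partial_\tau^jw_j^b=\Delta\,\partial_\tau^N\eta^b+\ldots \tag{23}\]

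If all multipliers are Bosonic, a relation of the form of eq. (21) with $\Delta\not\equiv0$ always exists. Indeed, let $K$ be the field of rational functions of the Bosonic multipliers and their derivatives. The spans over $K$ of the $D^jv_a$ with $j<N$ increase with $N$ inside a finite dimensional space. They stop growing at some $N\leq\dim W$, and clearing denominators gives eq. (21). Fermionic multipliers cannot be divided by, and this is where eq. (4) is needed.

Assume eq. (4). If $x$ or $y$ is Bosonic, $\ad_x\ad_y$ lies in $\A$ automatically. So $\ad\,\g\subset\M_{\g_B}$, and therefore $\A\subset\M_{\g_B}$. This means that $D$ acts on $W=\A$ even when Fermionic multipliers are present. We take $v_a=\ad_{e_a}$, where $e_a$ is a basis of $\g$.

Let $D_B$ be $D$ with the Fermionic multipliers set to zero, and let $E$ be the span over $K$ of all the $D_B^jv_a$. For Bosonic $a$, let $\partial_{a,j}$ denote differentiation with respect to $\partial_\tau^j\lambda^a$. Then
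\[ [\partial_{a,j},D_B]=\partial_{a,j-1}\quad(j\geq1),\qquad [\partial_{a,0},D_B]=\ad_{e_a}. \tag{24}\]
The space $E$ has a finite basis, which involves finitely many derivatives of $\lambda$. It is therefore preserved by $\partial_{a,j}$ for large $j$. It is also preserved by $D_B$. Descending by eq. (24), it is preserved by every $\partial_{a,j}$ and by left multiplication by $\ad\,\g_B$. Subtracting these operators from $D_B$ shows that it is preserved by $V$ as well. Since $E$ contains $\ad\,\g$, we have $E=K\otimes\A$.

We can thus select $\dim\A$ of the vectors $D^jv_a$, all with $j<N$ for some $N$, which form a basis when the Fermionic multipliers vanish. Their matrix of components is $R_0+R_1$, where $R_0$ is invertible over $K$. The entries of $R_1$ lie in the ideal generated by finitely many Fermionic variables, so $(R_0+R_1)^{-1}$ is a finite geometric series. Expanding $D^Nv_a$ in the selected vectors gives eq. (21), with $\Delta$ a power of $\det R_0$. By eq. (23), $X=\xi$ and $\epsilon=k^ae_a$ solve eq. (12). As $\delta\lambda=D\epsilon=\Delta\,\partial_\tau^{N+1}\eta+\ldots$, the action is fully gauge invariant.

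Finally let $V=0$, and consider solutions with $\lambda=0$. For $\s=\{0\}$ we have $\A_\s=\ad\,\g$, and eq. (19) confines $\kappa$ to
\[ \mathfrak h=\{y\in\g:\ \ad_x\,\ad_y\in\ad\,\g\ \text{ for all }x\in\g\}. \tag{25}\]
Conversely, choose a bilinear product with $\ad_{x*y}=\ad_x\ad_y$ for $x\in\g$ and $y\in\mathfrak h$. For $\eta\in\mathfrak h$, eq. (12) is solved by
\[ X=\ad_\eta,\qquad \epsilon=\dot\eta+\lambda*\eta , \tag{26}\]
and $\delta\lambda=\ddot\eta+\ldots$. The gauge directions that survive at $\lambda=0$ are thus exactly those in $\mathfrak h$, and $\Delta=1$ is possible exactly when $\mathfrak h=\g$. This completes the proof of (I).

Lie algebras with $\mathfrak h=\g$ were studied by Penney [11], who called them ad-associative and proved that they are solvable. For a semisimple Lie algebra $\mathfrak h=0$, because inner derivations are traceless while the form $\mathrm{tr}(\ad_x\ad_y)$ is nondegenerate.

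\section{Repeating the BRST Procedure}

As in ref. [5], at each level we keep the original multipliers and give a ghost to every constraint produced by Dirac's algorithm. Suppose that $S_n$ has the Hamiltonian $H_n+T_n(\lambda)$, and that its constraints other than $p_\lambda$ obey eq. (5) with a finite dimensional algebra $\mathfrak k_n\supset\g$ and a derivation $V_n$. Here $S_0=S_C$ and $\mathfrak k_0=\g$. Eqs. (7, 8) still apply, with new ghosts $c\in\mathfrak k_n$ and $f\in\g$, since nilpotency of $Q$ needs only the closure of the algebra. Hence
\[ S_{n+1}=S_n+\int d\tau\,\big[P(D_nc-f)+\pi\dot f\,\big],\qquad D_n=\partial_\tau+V_n+\ad_\lambda . \tag{27}\]
For $x\in\mathfrak k_n$ and a linear map $X:\g\to\mathfrak k_n$, define
\[ H_{n+1}=H_n-PV_nc+Pf,\qquad T_{n+1}(x,X)=T_n(x)-P[x,c]+PXf . \tag{28}\]
The Hamiltonian of $S_{n+1}$ is $H_{n+1}+T_{n+1}(\lambda,0)$. By eq. (A.2), these functions again obey eq. (5), with
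\[ [(x,X),(y,Y)]=\big([x,y],\ \ad_xY-\ad_yX\big),\qquad V_{n+1}(x,X)=\big(V_nx,\ V_nX-\ad_x|_\g\big). \tag{29}\]
Dirac's algorithm generates the smallest subalgebra $\mathfrak k_{n+1}$ that contains the elements $(x,0)$, $x\in\g$, and is preserved by $V_{n+1}$. It is finite dimensional, so the construction can be continued indefinitely.

By eq. (A.1), $S_n$ is invariant under the transformation generated by $T_n(\xi)$, with $\delta\lambda=D_n\xi$, whenever $D_n\xi\in\g$. If $\g$ is Bosonic, eqs. (21-23) with $W=\mathfrak k_n$ and $v_a=e_a$ provide such a $\xi$, with $\delta\lambda$ as in eq. (3). Also $S_n-S_C$ is bilinear in the ghosts, so classical solutions with $\Delta\neq0$ solve $S_n$. This proves (II) for $\g_F=0$.

Now let $V=0$ and $[\g,[\g,\g]]=0$. We show by induction that
\[ \mathfrak k_n=\g+V_n\g,\qquad V_n^2\g=0,\qquad V_n\g\ \text{ is central in }\mathfrak k_n . \tag{30}\]
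This is trivial for $n=0$. If it holds at level $n$, then $[\g,\g]$ is central in $\mathfrak k_n$ and is annihilated by the derivation $V_n$. For $x\in\g$, eq. (29) gives $V_{n+1}x=(V_nx,-\ad_x)$, and therefore
\[ V_{n+1}^2x=(0,\,-V_n\ad_x-\ad_{V_nx})=0,\qquad [(y,Y),V_{n+1}x]=\big([y,V_nx],\,-\ad_y\ad_x-\ad_{V_nx}Y\big)=0 . \]
This is eq. (30) at level $n+1$. It follows that $\xi=\dot\eta-V_n\eta$ has $D_n\xi=\ddot\eta+[\lambda,\dot\eta]\in\g$, which completes the proof of (II). If the ghosts added at level $j$ carry an index $j$, the generator is
\[ G_n=p_\lambda\big(\ddot\eta+[\lambda,\dot\eta]\big)+T(\dot\eta)-\sum_{j=1}^nP_j\big([\dot\eta,c_j]-[\eta,f_j]\big). \tag{31}\]

\section{Structure Functions}

We now drop eq. (5). Let the phase space be finite dimensional and Bosonic, and let the $dT_a$ be independent on the constraint surface. Of $H_Q$ we require only that it be smooth, affine in $\lambda$, and equal to $H_0+\lambda^aT_a$ up to terms at least quadratic in the ghosts. The ghosts generate a finite dimensional Grassmann algebra $\Lambda$.

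Let $\Sigma_a=\partial H_Q/\partial\lambda^a$ and $\mathcal D=\partial_\tau+\{\,\cdot\,,H_Q\}$, where $\partial_\tau$ acts on $\lambda$ and its derivatives. Choose local coordinates $(T_a,u)$ near a point of the constraint surface. Since $\Sigma_a-T_a$ is nilpotent, $\Sigma_a$, $u$ and the ghosts are also coordinates. Hadamard's lemma gives
\[ \mathcal D^j\Sigma_a=\rho_{ja}+\sigma_{ja}^{\,b}\Sigma_b , \tag{32}\]
where $\rho_{ja}$ is a $\Lambda$-valued function, smooth in $u$ and polynomial in $\lambda$ and its derivatives.

Fix $a$. Let $N_a$ be the least integer for which the vectors $\rho_{1a},\ldots,\rho_{N_aa}\in\Lambda$ are linearly dependent for all values of their arguments. It exists because $\dim\Lambda$ is finite. The first $N_a-1$ vectors have a maximal minor $\Delta_a$ that is not identically zero, with $\Delta_a=1$ if $N_a=1$. Cramer's rule expresses $\Delta_a\rho_{N_aa}$ in terms of them. Using eq. (32),
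\[ \Delta_a\,\mathcal D^{N_a}\Sigma_a+\sum_{0<j<N_a}r_j\,\mathcal D^j\Sigma_a+s^b\Sigma_b=0\qquad(\text{no sum on }a), \tag{33}\]
with smooth coefficients. Shrink the range of $u$ so that $\Delta_a$ is a non-zero polynomial at every $u$, and proceed to the next value of $a$.

Let $N=\max N_a$. Apply $\mathcal D^{N-N_a}$ to eq. (33), and multiply by the other $\Delta_b$ and by a cutoff function $\beta(z)$ supported in the final coordinate patch. The result is a globally defined identity $\sum_jr_{ja}^{\,b}\mathcal D^j\Sigma_b=0$, with $r_{Na}^{\,b}=\Delta\delta_a^b$ and $\Delta=\beta\prod_b\Delta_b$. We choose $\beta$ to be non-zero at a point of the constraint surface. Then $\Delta\neq0$ on a suitable classical solution through that point.

Now $-\Sigma_b$ is the Euler-Lagrange expression for $\lambda^b$. Moreover $\mathcal D^j\Sigma_b$ differs from $d^j\Sigma_b/d\tau^j$ by a combination of the other Euler-Lagrange expressions and their time derivatives. Our identity is therefore a Noether identity of $S_Q$. Multiplying it by $\eta^a$ and integrating by parts gives a gauge symmetry with $\delta\lambda^b=\sum_j(-1)^{N+j}(d/d\tau)^j(\eta^ar_{ja}^{\,b})$. This has the form of eq. (3), and proves (III).

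\section{The Spinning Particle}

The spinning particle [12] has $V=0$ and constraints $\Theta$ and $\Psi$, whose only non-zero bracket is $\{\Psi,\Psi\}\propto\Theta$. By (II) its BRST actions are gauge invariant at every level, with the generator of eq. (31). For $n=1,2$ this reproduces eqs. (23) and (29) of ref. [5], after the gauge functions are renamed. (The last term of the latter should contain the undifferentiated gauge function.)

The situation changes for the particle with $\mathcal N\geq2$ supersymmetries and gauged $O(\mathcal N)$ invariance [13,14]. Here $V=0$, $\g_B=\mathbb Rh\oplus so(\mathcal N)$ with $h$ central, and $\g_F=\mathbb R^{\mathcal N}$. For $x,y\in\g_F$ and $\omega\in so(\mathcal N)$,
\[ [x,y]=(x\cdot y)\,h,\qquad [\omega,y]=\omega y , \tag{34}\]
so that
\[ \ad_x\,\ad_y\,\omega=-(x\cdot\omega y)\,h . \tag{35}\]
For any $y\neq0$ this is non-zero for some $x$ and $\omega$. The even elements of $\A$, however, are sums of products of elements of $\ad\,\g_B$, and these map $so(\mathcal N)$ into itself. So $\ad_x\ad_y\notin\A$, and eq. (4) fails. More precisely, by eq. (19), every gauge symmetry of $S_Q$ leaves the gravitini unchanged on classical solutions where they vanish. None of the $\mathcal N$ local supersymmetries survives in $S_Q$.

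Eq. (4) does not require $\ad_x\ad_y$ to vanish. For $\g=osp(1|2)$, the algebra $\g_B$ acts on $\g_B$ and $\g_F$ with spins $1$ and $\frac12$. By the density theorem $\A$ contains every even matrix, and eq. (4) holds.

\section{The First Order Einstein-Hilbert Action in $1+1$ Dimensions and Yang-Mills Theory}

The first order Einstein-Hilbert action in $1+1$ dimensions has $H_0=0$ and three constraints that close pointwise into $sl(2,\mathbb R)$ [15]. In Yang-Mills theory the Gauss constraints close pointwise into the gauge algebra, with $V=0$ and $\lambda$ proportional to $A_0$. By (I) and (II), both theories have fully gauge invariant BRST actions at every level, for any gauge group in the second case.

In ref. [5] the first model is said to have no tertiary constraints. But eq. (8) gives
\[ \{\Sigma(x),H_Q\}=\Sigma([\lambda,x])-P[x,f], \tag{36}\]
and the last term is a tertiary constraint. The generator in eq. (50) of ref. [5] corresponds to $X=0$. By eq. (11) it changes $S_Q$ by $-\int P[\epsilon,f]$, and so is not a symmetry. Since $\mathfrak h=0$, any true symmetry must have $\delta\lambda=0$ on classical solutions with $\lambda=0$.

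We now find the symmetries for $\g=sl(2,\mathbb R)$ and $su(2)$. With $(x,y)=-\frac12\mathrm{tr}(\ad_x\ad_y)$, both algebras obey $[x,[y,w]]=(x,w)y-(x,y)w$. Any matrix can be written uniquely as $X=Y+\ad_y$, with $Y$ symmetric with respect to this form. The product $x\circ y=\frac12(\ad_x\ad_y+\ad_y\ad_x)$ identifies the symmetric square of $\g$ with the symmetric matrices. We also have
\[ \ad_\lambda\ad_y=\lambda\circ y+\tfrac12\ad_{[\lambda,y]},\qquad \ad_\lambda Y+Y\ad_\lambda=\ad_{(\mathrm{tr}\,Y-Y)\lambda}. \tag{37}\]
Define $\nabla y=\dot y+\frac12[\lambda,y]$ and $\nabla Y=\dot Y+\frac12[\ad_\lambda,Y]$, so that $\nabla$ obeys the Leibniz rule for $\circ$. The symmetric and antisymmetric parts of eq. (12) are
\[ \nabla Y+\lambda\circ y=0,\qquad \epsilon=\nabla y+\tfrac12(\mathrm{tr}\,Y-Y)\lambda . \tag{38}\]

For $k=0,1,2$ let $\lambda_k=\nabla^k\lambda$ and $w_k=\dot\eta_k\lambda_k+2\eta_k\lambda_{k+1}$, where $\eta_k$ is a scalar gauge function. Then $\nabla(\eta_k\lambda_k\circ\lambda_k)=\lambda_k\circ w_k$. A telescoping sum shows that eq. (38) is solved by
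\[ Y=\eta_k\,\lambda_k\circ\lambda_k-\sum_{i=0}^{k-1}(-1)^i\lambda_{k-1-i}\circ\nabla^iw_k,\qquad y=(-1)^{k+1}\nabla^kw_k . \tag{39}\]
The three resulting symmetries have
\[ \delta\lambda=(-1)^{k+1}\lambda_k\,\partial_\tau^{k+3}\eta_k+\ldots , \tag{40}\]
and they are independent wherever $\det(\lambda_0,\lambda_1,\lambda_2)\neq0$. The simplest, with $k=0$, is
\[ \begin{aligned} X&=\eta\,\ad_\lambda^2-\dot\eta\,\ad_\lambda-2\eta\,\ad_{\dot\lambda},\\ \epsilon&=-\ddot\eta\,\lambda-3\dot\eta\,\dot\lambda-\eta\,\big(2\ddot\lambda+[\lambda,\dot\lambda]+(\lambda,\lambda)\lambda\big). \end{aligned} \tag{41}\]
It can be checked directly in eq. (12) by using $\ad_\lambda^3=-(\lambda,\lambda)\ad_\lambda$.

Where the determinant is non-zero, eq. (39) gives all solutions of eq. (38). To see this, expand $Y=\sum_{i\leq j}Y^{ij}\lambda_i\circ\lambda_j$ and remove $Y^{22}$ by subtracting the $k=2$ solution. The $\lambda_2\circ\lambda_2$ component of eq. (38) then gives $Y^{12}=0$. Removing $Y^{11}$ with the $k=1$ solution leaves $Y=\lambda\circ v$. Eq. (38) becomes $\lambda_1\circ v+\lambda\circ(\nabla v+y)=0$, which forces $v$ to be parallel to $\lambda$. Subtracting the $k=0$ solution leaves $Y=0$, and hence $y=0$.

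The $\eta_k$ found in this way are local in $X$, and by eq. (16) $X$ has compact support. Thus on classical solutions with non-zero determinant, the $\delta\lambda$ of any gauge symmetry of $S_Q$ is a combination of the three in eq. (40).

\section{The Bosonic String}

The assumption that the bracket acts pointwise cannot be dropped. The closed string has $H_0=0$ and $T_\pm=\mp\frac14(p\pm\phi')^2$, where a prime denotes $\partial_\sigma$. These give two commuting copies of the algebra
\[ [x,y]=xy'-x'y , \tag{42}\]
and eqs. (9) and (13-15) continue to hold. We treat one copy at a time.

Take a gauge symmetry of $S_Q$ and a classical solution. Let the gauge function be supported in a small neighbourhood of a point where $\lambda\neq0$, and let $\epsilon$ be the solution of $D\epsilon=\kappa$ that vanishes at early times. Eqs. (14, 15) with $f=0$ show that $\epsilon$ vanishes at late times, since the algebra has no centre. As $\epsilon$ is transported along the curves $d\sigma/d\tau=\lambda$, it too is supported in a small region where $\lambda\neq0$.

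Next, eq. (13) gives $\frac{d}{d\tau}\int d\sigma\,P[\epsilon,c]=\int d\sigma\,P([\kappa,c]+[\epsilon,f])$. With eq. (14) this implies $\int d\tau\,d\sigma\,P[\epsilon,f]=0$ for every $f(\sigma)$ and every solution of
\[ \dot P+\lambda P'+2\lambda'P=0 . \tag{43}\]
Put $\epsilon=\lambda u$. Integrating by parts in $\sigma$ and using eq. (43) to eliminate $P'$, we find at each fixed $\sigma$
\[ 0=\int d\tau\,(P'\epsilon+2P\epsilon')=\int d\tau\,P\,(\dot u+2\lambda u'). \tag{44}\]
Because $\lambda\neq0$, a short segment of constant $\sigma$ is not characteristic for eq. (43), and $P$ can be prescribed freely on it. Hence $\dot u+2\lambda u'=0$. Since $u$ vanishes at early times, $u=0$ and so $\kappa=0$.

By locality, $\kappa$ vanishes wherever $\lambda\neq0$, for any gauge function. The substitution $\sigma\to\sigma-s\tau$ maps solutions to solutions and adds $s$ to both multipliers. Letting $s\to0$ shows that $\kappa$ also vanishes where $\lambda=0$. Thus every gauge symmetry of $S_Q$ has $\delta\lambda=0$ on classical solutions, and none of the local reparametrizations of the string survives.

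\section{Discussion}

For a closed finite dimensional algebra, the gauge invariance of the BRST action is decided by the structure constants and $V$ through eq. (4). For Bosonic constraints of this type it is always present, and ghosts from ghosts appear at every level. What distinguishes the spinning particle of ref. [5] is that its symmetry stays nondegenerate at $\lambda=0$. In Yang-Mills theory with a semisimple group the symmetry degenerates at $A_0=0$, so it cannot be found with a generator whose leading coefficient is constant.

These results concern eq. (2), the action considered in ref. [5], in which $\lambda$ has no kinetic term. The usual gauge fixed action [1-4] also contains $p_\lambda\dot\lambda$. Its solutions are determined by their initial data, and it has no gauge symmetry that acts non-trivially on them.

We have not treated field theories with structure functions, such as general relativity in metric variables, nor Fermionic constraints with structure functions. For superalgebras, the higher levels have been analyzed only when $V=0$ and $[\g,[\g,\g]]=0$. The constraints bilinear in ghosts are irregular, and we make no claim about the BRST cohomology or the path integral at the higher levels.

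\section*{Appendix A Conventions}

The fields $\lambda$ and $\epsilon$ are even elements of $\g$ with coefficients in a Grassmann algebra, while $c$ and $f$ are odd elements. The ghost momenta $P$ and $\pi$ are odd elements of the dual, written as rows. The matrix $X$ is even. Membership of a subspace is understood with Grassmann coefficients, and factors of $i$ are absorbed into the momenta and the basis of $\g$. A Dirac bracket is implied if second class constraints have been eliminated.

Let $G$ be an even function of the canonical variables $Z$ other than $\lambda$ and $p_\lambda$. Under $\delta Z=\{Z,G\}$, a first order action with Hamiltonian $H$ changes by
\[ \delta S=\int d\tau\,\Big(\partial_\tau G+\{G,H\}-\delta\lambda^a\frac{\partial H}{\partial\lambda^a}\Big), \tag{A.1}\]
where $\partial_\tau$ acts on everything in $G$ except $Z$. For even matrices $M$ and $X$, the non-zero brackets of the ghosts with $PMc$ and $PXf$ are
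\[ \{c,PMc\}=Mc,\quad \{P,PMc\}=-PM,\quad \{c,PXf\}=Xf,\quad \{\pi,PXf\}=-PX . \tag{A.2}\]

\end{document}
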